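# Potential-Independent Bounds on the $P_c(4380)$ and the Spin-5/2 Pentaquark

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular descriptions of the LHCb pentaquarks predict a narrow $P_c(4380)$ and further partners near 4.5 GeV. These predictions have so far come from particular potentials and regulators. We derive bounds for the whole class of $\Sigma_c^{(*)}\bar D^{(*)}$ interactions that do not depend on the spin of the charm quark, with no condition on the antiquark spin. For any such interaction inside 1.5 fm and one-pion exchange outside, a bound $P_c(4312)$ forces a $3/2^-$ bound state or resonance at or below 4376.5 MeV. Tensor forces and the open $\Sigma_c\bar D$ channel are included to all orders. Two exact sum rules bound the centroid and spread of the partner. For central forces we also obtain optimal bounds on the $5/2^-$ $\Sigma_c^*\bar D^*$ level. It must exist between 4494 and 4506 MeV if the $P_c(4440)$ has spin 3/2, and it cannot lie below 4511 MeV if that spin is 1/2.

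*Introduction.*—The $P_c(4312)$, $P_c(4440)$ and $P_c(4457)$ [1] lie just below the $\Sigma_c\bar D$ and $\Sigma_c\bar D^*$ thresholds. At leading order, heavy quark spin symmetry (HQSS) places them in a set of seven molecules [2,3]. Du *et al.* [4] fitted the $J/\psi p$ spectrum with coupled channels, two contact terms and one-pion exchange (OPE). They found a narrow $3/2^-$ state, the $P_c(4380)$, and attributed its existence to HQSS. Their later analysis [5] added further inelastic channels and $S$–$D$ counterterms.

The spins of the $P_c(4440)$ and $P_c(4457)$ are either $(1/2,3/2)$, called assignment $A$, or $(3/2,1/2)$, called $B$. References [4,5] select $B$, Refs. [3,6] lean towards $A$, and boson-exchange models give either, depending on the short-distance potential [7]. Even the number of states is disputed. A Born–Oppenheimer analysis with first-order spin splittings finds only four [8].

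It therefore matters which predictions follow from the symmetry and which from the chosen potential. The $\Sigma_c\bar D$ and $\Sigma_c^*\bar D$ channels have equal diagonal potentials [2,3], but this does not settle the question. They couple differently to the other channels, and the threshold splittings far exceed the binding energies.

In this Letter we prove inequalities that involve no fitted parameter and no expansion in the splittings. To our knowledge they are new, although the tools are established. We separate one heavy spin from the rest of the system, as in Ref. [9], and build trial states with a symmetry generator, in the spirit of Ref. [10]. We then use the variational reasoning familiar from hadron mass inequalities [11] and from bounds on phase shifts [12].

*Framework.*—Consider the isospin-1/2 $\Sigma_c^{(*)}\bar D^{(*)}$ channels with all even orbital angular momenta $L$. Let $\mathbf S$ be the spin of the $c$ quark and $\mathbf j$ that of the light diquark, with $j=1$. The Hamiltonian is

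$$H=H'+\Delta P_*,\qquad P_*=\tfrac23(1+\mathbf S\cdot\mathbf j),\tag{1}$$

where $P_*$ projects onto $\Sigma_c^*$ and $\Delta=m_{\Sigma_c^*}-m_{\Sigma_c}=64.6$ MeV. The operator $H'$ contains the kinetic energy, the $\bar D^*$–$\bar D$ splitting and a Hermitian short-ranged potential $V$.

We assume that $H'$ is rotationally invariant and commutes with $\mathbf S$. The potential may be strong, nonlocal and noncentral, and it may depend on the $\bar c$ spin in any way. The recoil difference between $\Sigma_c$ and $\Sigma_c^*$ is treated in the Supplementary Material.

As in Ref. [4], a bound state means one that is bound when the inelastic decays are switched off. The dispersive effects of $J/\psi p$, $\eta_cp$ and $\Lambda_c\bar D^{(*)}$ are taken to be part of $V$.

Let $\mathbf R$ be the sum of $\mathbf L$ and the meson spin, and let $\mathbf K=\mathbf R+\mathbf j$, so that $\mathbf J=\mathbf K+\mathbf S$. On states of given $K$, $H'$ acts as an operator $h_K$ that is the same for $J=K\pm\frac12$. The projector $P_*$ conserves $R$ but mixes the two values of $K$. Its diagonal elements are given in Table I.

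**TABLE I.** Diagonal elements $p$ of $P_*$. Where two values of $K$ occur for the same $J$ and $R$, the off-diagonal element has modulus $\sqrt{p(1-p)}$.

| $K$ | $R$ | $J=K-\frac12$ | $J=K+\frac12$ |
|---|---|---|---|
| 0 | 1 | – | 2/3 |
| 1 | 0, 1, 2 | 0, 1/3, 1 | 1, 5/6, 1/2 |
| 2 | 1, 2, 3 | 1/6, 1/2, 1 | 1, 7/9, 4/9 |

The molecular picture enters through two inputs.

(i) The $P_c(4312)$ is a normalized $J=\frac12$ eigenstate $\psi$ of $H$. Its mass is $M=4311.9$ MeV [1], which is $B=9.7$ MeV below the $\Sigma_c\bar D$ threshold used in Ref. [4].

(ii) Let $M_{1/2}$ and $M_{3/2}$ be the lowest energies with these spins when only the $\bar D^*$ channels are kept. We identify them with 4440.3 and 4457.3 MeV, in the order given by $A$ or $B$. The existence of the $P_c(4380)$ needs only the much weaker condition $M_{1/2}>M+\frac23\Delta=4355$ MeV.

Split $\psi$ into its $K=0$ part $t$ and its $K=1$ part $\psi_1=(f,u,w)$, where the entries have $R=0,1,2$. Here $f$ is the $S$-wave $\Sigma_c\bar D$ component. Let $\phi$ be $\psi_1$ recoupled with the $c$ spin to $J=\frac32$. Its $R=0$ component is an $S$-wave $\Sigma_c^*\bar D$ pair.

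A state with $K=0$ has $R=1$, which for even $L$ requires a $\bar D^*$. Hence $h_0+\frac23\Delta\ge M_{1/2}$, and so $h_0>M$. The identity $\langle\psi|H-M|\psi\rangle=0$ then gives

$$\langle\psi_1|h_1-M|\psi_1\rangle=-\langle t|h_0-M|t\rangle-\Delta\|P_*\psi\|^2\le-\Delta\|P_*\psi\|^2 .$$

The first equality also shows that $\psi_1\neq0$. Define

$$E_*=M+\Delta=4376.5\ \text{MeV}.$$

Since $H-E_*=H'-M-\Delta(1-P_*)$, we obtain

$$\langle\phi|H-E_*|\phi\rangle\le-\Delta\|P_*\psi\|^2-\Delta\|(1-P_*)\phi\|^2 .\tag{2}$$

By Table I, $\|P_*\psi\|^2\ge\|w\|^2$ and $\|(1-P_*)\phi\|^2=\frac16\|u\|^2+\frac12\|w\|^2$.

The only $J=\frac32$ channel open at $E_*$ is $\Sigma_c\bar D$ in a $D$ wave. The component $\phi_o$ of $\phi$ in that channel carries half the weight of the $\bar D$ part of $w$. With $P_{\bar D^*}$ the projector onto the $\bar D^*$ channels, Eq. (2) therefore implies

$$\langle\phi|H-E_*|\phi\rangle\le-\tfrac16\Delta\,\|P_{\bar D^*}\phi\|^2-3\Delta\,\|\phi_o\|^2 .\tag{3}$$

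*Results and discussions.*—We begin with the existence of the $P_c(4380)$.

**Theorem 1.**

(a) *If $V$ conserves $L$ and $\psi$ is an $S$ wave, then $H$ has an $S$-wave $3/2^-$ bound state. The lowest one has mass $M_*\le E_*$. If $\psi$ is the ground state, then*

$$E_*-(42\ \text{MeV})\,x_*\le M_*\le E_*,\tag{4}$$

*where $x_*$ is the $\bar D^*$ probability of the $3/2^-$ state.*

(b) *Let $V$ be the sum of an arbitrary bounded interaction confined to $r<r_0=1.5$ fm and the static OPE for $r>r_0$. Then either $H$ has a normalizable $3/2^-$ eigenstate at or below $E_*$, or the $3/2^-$ $\Sigma_c\bar D$ phase shift rises from zero at threshold to*

$$\delta(E_*)>100^\circ.\tag{5}$$

The upper bound in (a) follows from Eq. (2) and the variational principle, because the $S$-wave continuum starts at $E_*+B$. In (b) the continuum starts below $E_*$, so a low expectation value alone proves nothing. The Supplementary Material uses the two negative terms of Eq. (3) to absorb the pion tail and to bound the phase shift. It also proves the lower bound in Eq. (4).

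Thus no admissible tensor force or channel coupling can remove the partner. If it is not bound, the phase shift passes upward through $90^\circ$ below 4376.5 MeV.

To locate the partner when tensor forces are present, let $x_1=\|t\|^2+\|u\|^2$ and $x_2=\|w\|^2$. Their sum is the probability that the $P_c(4312)$ is not an $S$-wave $\Sigma_c\bar D$ pair.

**Theorem 2.** *For every admissible $V$,*

$$\langle\phi|H-E_*|\phi\rangle=-\Delta\left[\tfrac12\|u\|^2+\tfrac{\sqrt2}{3}\,\mathrm{Re}\langle u|t\rangle+\tfrac32x_2\right],\tag{6}$$

$$\|(H-E_*)\phi\|^2=\Delta^2\left[\tfrac59x_1+\tfrac52x_2-\tfrac16\|u-\sqrt2\,t\|^2\right].\tag{7}$$

*Proof.* Choose the phase of the $K=0$ states so that the off-diagonal element of $P_*$ is $+\sqrt2/3$. The $K=1$ part of $H\psi=M\psi$ reads

$$(h_1-M)\psi_1=-\Delta\left(0,\ \tfrac13u+\tfrac{\sqrt2}{3}t,\ w\right).$$

The vector $(1-P_*)\phi$ has the $K=1$ part $(0,\frac16u,\frac12w)$ and a $K=2$ part of squared norm $\frac5{36}\|u\|^2+\frac14\|w\|^2$. The $K=1$ part of $(H-E_*)\phi$ is therefore

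$$-\Delta\left(0,\ \tfrac12u+\tfrac{\sqrt2}{3}t,\ \tfrac32w\right).$$

Its scalar product with $\phi$ is Eq. (6). Adding the squared norms of the two parts gives Eq. (7). ∎

The potential has dropped out of both sum rules. The quadratic form in $(u,t)$ in Eq. (6) has eigenvalues $(3\pm\sqrt{17})/12$, and $\|\phi\|^2\ge1-x_1$. Hence the centroid $\bar E$ of the energy distribution of $\phi$ and its rms distance $\sigma$ from $E_*$ obey

$$|\bar E-E_*|\le\Delta\,\frac{0.6x_1+1.5x_2}{1-x_1},\qquad \sigma^2\le\Delta^2\,\frac{\frac59x_1+\frac52x_2}{1-x_1}.\tag{8}$$

By Chebyshev's inequality, at least three quarters of the strength lies within $2\sigma$ of $E_*$.

The probabilities $x_1$ and $x_2$ have not been measured. For illustration, $x_1=x_2=1\%$ gives $|\bar E-E_*|<1.4$ MeV and $\sigma<11.4$ MeV. A nearly pure $\Sigma_c\bar D$ molecule thus cannot have a partner that is spread widely by $\Sigma_c^{(*)}\bar D^{(*)}$ rescattering.

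We turn to the $5/2^-$ state, keeping only the $\bar D^*$ channels. Put $s=M_{1/2}-M_{3/2}$.

**Theorem 3.**

(a) *Let $V$ conserve $L$, let the $M_{3/2}$ level be an $S$-wave bound state, and let $s>-\Delta/2$. Then the bottom $M_{5/2}$ of the $S$-wave $5/2^-$ spectrum obeys*

$$0\le M_{5/2}-M_{3/2}-\frac{5\Delta}{6}\le\frac{5\Delta^2}{36\,(s+\Delta/2)}.\tag{9}$$

*When the upper bound lies below the $\Sigma_c^*\bar D^*$ threshold, a bound state exists and neither bound can be improved within the class (1).*

(b) *Allow arbitrary tensor forces, and suppose that no spin-5/2 level lies below $M_{3/2}$. Then every normalized $5/2^-$ state with probability $y$ for $L\ge2$ has*

$$\langle H\rangle\ge M_{3/2}+\tfrac16(5-11y)\Delta.\tag{10}$$

The proof is in the Supplementary Material. Table II compares the bounds with earlier model values, all of which respect them.

**TABLE II.** Bounds from Theorems 1(a) and 3(a) for the central LHCb masses, compared with model results, in MeV.

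| Quantity | This work | Ref. [4], with OPE | Ref. [3] |
|---|---|---|---|
| $M_*-M$ | $\le64.6$ | 64 | 64.0–64.3 |
| $M_{5/2}$, assignment $B$ | 4494.1–4505.9 | 4498(5) | 4500.2–4501.0 |
| $M_{5/2}$, assignment $A$ | $\ge4511.1$ | – | 4523.3–4523.6 |

References [3,4] noticed that the order of the $\Sigma_c^*\bar D^*$ levels distinguishes $A$ from $B$ in the contact theory. Equation (9) makes the $5/2^-$ mass alone a test for all central potentials. The ranges for $A$ and $B$ are disjoint whenever

$$|s|>\frac{\sqrt{29}-3}{12}\,\Delta=12.8\ \text{MeV},$$

and the measured central value is 17.0 MeV. With tensor forces, Eq. (10) shows that a $5/2^-$ state of mean energy 4498 MeV is incompatible with $A$ unless $y>11\%$.

The bounds move with the input masses, whose errors are several MeV. Physical masses also contain shifts from the channels that were switched off. Those shifts are not bounded here, and they may matter for a $5/2^-$ state as broad as that of Ref. [4]. Finally, a term in $V$ that depends on the $c$ spin and has operator norm $\epsilon$ moves each bound level by at most $\epsilon$.

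*Summary and outlook.*—The $3/2^-$ partner of the $P_c(4312)$, previously obtained from fitted potentials, follows from the spin symmetry of the $c$ quark alone for the full class of interactions considered here. It lies at most $m_{\Sigma_c^*}-m_{\Sigma_c}$ above the $P_c(4312)$, and its spread is limited by the small components of that state. For central forces, assignment $B$ also forces a $5/2^-$ level in a window 12 MeV wide, which assignment $A$ cannot reach.

We have not refitted the LHCb spectrum, so the $1.7\sigma$ significance quoted in Ref. [4] is unchanged. We do not decide between $A$ and $B$, and we make no claim about the other two $\Sigma_c^*\bar D^*$ states. A measurement or lattice calculation of the $5/2^-$ mass would test the spin assignment without a choice of potential.

## Supplementary Material

### I. Spin decomposition

The projector $P_*$ acts trivially on $L$, on the type of meson and on the radial wave function. For $K\ge1$, the projection theorem applied to $\mathbf j$ gives its diagonal elements as

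$$p=\frac23\left[1+\frac{K(K+1)+2-R(R+1)}{2K(K+1)}\,\mathbf S\cdot\mathbf K\right].$$

Here $\mathbf S\cdot\mathbf K=K/2$ for $J=K+\frac12$ and $-(K+1)/2$ for $J=K-\frac12$. For $K=0$, $p=\frac23$.

Both values of $K$ occur exactly when $R=J\pm\frac12$. They then span one $\Sigma_c$ and one $\Sigma_c^*$ state, so $P_*$ is a rank-one projector on that pair. This proves Table I.

### II. One-pion exchange and the phase shift

**The pion tail.** For isospin 1/2, the static OPE is, up to a sign that will not matter,

$$V_\pi(\mathbf q)=\frac{gg_1}{F_\pi^2}\,\frac{(\boldsymbol\sigma\cdot\mathbf q)(\mathbf j\cdot\mathbf q)}{\mathbf q^2+m_\pi^2}.$$

The Pauli matrices $\boldsymbol\sigma$ act on the light quark of the meson. We take $g=0.57$, $g_1=0.42$ and $F_\pi=92.1$ MeV as in Ref. [4], and $m_\pi=138$ MeV. With $z=m_\pi r$,

$$V_\pi(\mathbf r)=V_0\frac{e^{-z}}{z}\left[\alpha\,\sigma_rj_r-\beta\,(\boldsymbol\sigma\cdot\mathbf j-\sigma_rj_r)\right],$$

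$$\alpha=1+\frac2z+\frac2{z^2},\qquad \beta=\frac1z+\frac1{z^2},\qquad |V_0|=\frac{gg_1m_\pi^3}{4\pi F_\pi^2}=5.90\ \text{MeV}.$$

In a $\bar D$ meson, $\langle\sigma_i\rangle=0$ and $\langle\sigma_i\sigma_k\rangle=\delta_{ik}$. In a $\Sigma_c$, $\langle j_i^2\rangle=\frac23$ for each axis. For $r>r_0$ the open channel therefore couples only to $\bar D^*$ channels, through an operator $C(r)$ of norm

$$c(r)=|V_0|\frac{e^{-z}}{z}\sqrt{\tfrac23(\alpha^2+2\beta^2)}\le c(r_0)\,\frac{r_0}{r}\,e^{-m_\pi(r-r_0)},$$

with $c(r_0)=8.70$ MeV.

Let $U(r)=12c(r)^2/\Delta$, so that $U\le U(r_0)=14.1\ \text{MeV}<\Delta/2$. Let $P_o$ project onto the open channel, and define

$$W=\theta(r-r_0)\left[\tfrac{\Delta}{12}P_{\bar D^*}+U(r)P_o\right].$$

The Cauchy–Schwarz inequality gives $-W\le C+C^\dagger\le W$. The operator $H_1=H-C-C^\dagger+W$ thus satisfies $H\le H_1\le H+2W$, and Eq. (3) yields

$$\langle\phi|H_1-E_*|\phi\rangle\le-2\Delta\|\phi_o\|^2.\tag{S1}$$

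**Trial functions.** Let $\mu=1061$ MeV be the $\Sigma_c\bar D$ reduced mass, and set

$$k^2=2\mu(\Delta-B),\qquad \kappa^2=2\mu(\Delta+B),\qquad \rho=kr_0,\qquad \xi=\kappa r_0 .$$

In $H_1$ the open channel decouples for $r>r_0$. A reduced radial function $F$ in that region contributes to the quadratic form of $H_1-E_*$ the amount

$$q[F]=\frac1{2\mu}\int_{r_0}^\infty\left[|F'|^2+\left(\frac6{r^2}+2\mu U-k^2\right)|F|^2\right]dr .$$

At fixed $F(r_0)$, the integral of $|F'|^2+(6/r^2+\kappa^2)|F|^2$ is minimized by the decaying free $D$ wave. The minimum is $-\lambda|F(r_0)|^2/r_0$, where

$$\lambda=-\xi-\frac{3\xi+6}{\xi^2+3\xi+3}.$$

Since $U\ge0$ and $k^2+\kappa^2=4\mu\Delta$,

$$q[\phi_o]\ge-\frac{\lambda\,|\phi_o(r_0)|^2}{2\mu r_0}-2\Delta\|\phi_o\|^2.\tag{S2}$$

Let $\chi$ solve $-\chi''+(6/r^2+2\mu U)\chi=k^2\chi$ for $r\ge r_0$, with $\chi(r_0)=1$ and $\chi'(r_0)=\lambda/r_0$. Denote its zeros by $r_1<r_2<\dots$. Construct $n$ trial functions as follows.

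- The first is $\phi$ with its open component replaced by $\phi_o(r_0)\chi$ on $[r_0,r_1]$ and by zero beyond $r_1$. Integration by parts shows that the new piece has $q=-\lambda|\phi_o(r_0)|^2/(2\mu r_0)$. By Eqs. (S1) and (S2), the total form is nonpositive.
- The others lie in the open channel and equal $\chi$ on a single interval $[r_i,r_{i+1}]$, $i=1,\dots,n-1$. Each has vanishing form.

All cross terms vanish, because the exterior open components have disjoint supports and are decoupled in $H_1$. Hence $H\le H_1\le E_*$ on an $n$-dimensional space whose open components vanish for $r\ge r_n$. By the min–max principle [13], $H$ has at least $n$ levels at or below $E_*$ when the open channel is confined to $r<r_n$.

**Counting levels.** Suppose that $H$ has no normalizable $3/2^-$ eigenstate at or below $E_*$, and take $\delta$ continuous and zero at threshold. We use the standard relation between box levels and phase shifts [14]. For a large box of radius $r_n$, the number of levels at or below $E_*$ is the integer part of

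$$\frac{kr_n-\pi+\delta(E_*)+o(1)}{\pi}.$$

Write the free $D$ waves as $A\sin\vartheta$ and $A\cos\vartheta$. For arguments $\rho>\sqrt3$,

$$A^2(\rho)=1+\frac3{\rho^2}+\frac9{\rho^4},\qquad \vartheta(\rho)=\rho-\pi+\arctan\frac{3\rho}{\rho^2-3}.$$

In the variable-phase representation [15], $\chi$ is a nonvanishing amplitude times $A(kr)\sin[\vartheta(kr)+\delta_\chi(r)]$, and

$$\delta_\chi'=-\frac{2\mu}{k}\,UA^2\sin^2(\vartheta+\delta_\chi).\tag{S3}$$

The initial condition at $r_0$ is

$$\cot(\vartheta+\delta_\chi)=\frac{\lambda A^2+3/\rho^2+18/\rho^4}{\rho},\qquad 0<\vartheta+\delta_\chi<\pi.\tag{S4}$$

The $n$th zero obeys $kr_n-\pi+\delta_\chi(\infty)=n\pi+o(1)$. Comparison with the level count gives $\delta(E_*)\ge\delta_\chi(\infty)$.

Now use Eq. (S3), the decrease of $A$ with $r$, and the inequality $\int_0^\infty e^{-a\tau}(1+\tau)^{-2}d\tau\le1/(1+a)$. The result is

$$\delta(E_*)\ge\delta_\chi(r_0)-\frac{2\mu}{k}\,A^2(\rho)\,\frac{U(r_0)\,r_0}{1+2m_\pi r_0}.\tag{S5}$$

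The inputs give

$$k=341.3\ \text{MeV},\quad \rho=2.595,\quad \xi=3.018,\quad \lambda=-3.730,\quad A^2=1.644,\quad \vartheta=33.0^\circ .$$

The cotangent in Eq. (S4) is $-2.039$, so $\delta_\chi(r_0)=120.8^\circ$. The last term of Eq. (S5) is $20.2^\circ$. This proves Eq. (5). For $B=3$ MeV, at the upper end of the experimental mass range, the same formula gives about $94^\circ$. ∎

### III. Mass bounds

**Theorem 3(a).** In the $S$-wave $\bar D^*$ channels $R=1$, and Table I gives

$$H^{1/2}=\begin{pmatrix}h_0+\frac23\Delta&\frac{\sqrt2}3\Delta\\ \frac{\sqrt2}3\Delta&h_1+\frac13\Delta\end{pmatrix},\qquad
H^{3/2}=\begin{pmatrix}h_1+\frac56\Delta&\frac{\sqrt5}6\Delta\\ \frac{\sqrt5}6\Delta&h_2+\frac16\Delta\end{pmatrix},$$

together with $H^{5/2}=h_2+\Delta$.

A diagonal block cannot lie below the lowest level of its matrix. Thus $h_2+\frac16\Delta\ge M_{3/2}$, which is the lower bound in Eq. (9). Likewise $h_1+\frac13\Delta\ge M_{1/2}$.

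For the ground state $(u,v)$ of $H^{3/2}$, the vanishing expectation value of $H^{3/2}-M_{3/2}$ implies

$$0\ge\left(s+\tfrac\Delta2\right)\|u\|^2-\tfrac{\sqrt5}3\Delta\|u\|\|v\|+\left(M_{5/2}-M_{3/2}-\tfrac56\Delta\right)\|v\|^2 .$$

This requires $v\ne0$. Minimizing over $\|u\|$ gives the upper bound.

To show optimality, let $\Pi$ project onto one smooth radial function. Choose

$$h_K=e_K\Pi+(1-\Pi)\,h_{\rm free}\,(1-\Pi),$$

which differs from $h_{\rm free}$ by a potential of rank at most two. Bound states then come only from the matrices above with numbers $e_K$ in place of $h_K$. At fixed $M_{1/2}$ and $M_{3/2}$, the limit $e_1\to\infty$ reaches the lower bound and $e_0\to\infty$ reaches the upper bound. ∎

**Theorem 3(b).** Write the state as $\Psi=\Psi_2+\Psi_3$, with $K=2$ and $K=3$. Let $y'$ be its probability for $R\ge2$. Then $y'\le y$, because an $S$ wave has $R=1$. All of $\Psi_3$ has $R\ge2$.

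Apply $H\ge M_{3/2}$ to $\Psi_2$ recoupled to $J=\frac32$, and to $\Psi_3$ with $J=\frac52$. Using $p=\frac16$ for $R=1$ and $p\le1$ otherwise, we find

$$\langle\Psi|H'-M_{3/2}|\Psi\rangle\ge-\Delta\left[\tfrac16(1-y')+y'\right].$$

For $J=\frac52$ the $R=1$ component is purely $\Sigma_c^*$, so $\langle P_*\rangle\ge1-y'$. Adding $\Delta\langle P_*\rangle$ gives Eq. (10). ∎

**Lower bound in Eq. (4).** Let $(f,u,v)$ be the normalized lowest $S$-wave $3/2^-$ state, with components $(K,R)=(1,0),(1,1),(2,1)$. Use $H\ge M$ on $(f,u)$ recoupled to $J=\frac12$, together with $h_2+\frac16\Delta\ge M_{3/2}$. This gives

$$0\ge(E_*-M_*)(\|f\|^2+\|u\|^2)-\tfrac\Delta2\|u\|^2-\tfrac{\sqrt5}3\Delta\|u\|\|v\|+(M_{3/2}-M_*)\|v\|^2 .$$

Minimize over $\|v\|$ and use $M_*\le E_*$. Since $\|u\|^2/(\|f\|^2+\|u\|^2)\le\|u\|^2+\|v\|^2=x_*$,

$$E_*-M_*\le\left[\frac\Delta2+\frac{5\Delta^2}{36\,(M_{3/2}-E_*)}\right]x_* .$$

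The bracket is below 42 MeV for either assignment. ∎

### IV. Recoil and absorption

With the physical $\Sigma_c^*$ kinetic energy, $\Delta P_*$ in Eq. (1) becomes $dP_*$, where

$$d=\Delta\left(1-\frac{\mathbf p^2}{2m_{\Sigma_c}m_{\Sigma_c^*}}\right)\le\Delta .$$

Let $\bar d$ be the mean of $d$ in the $\Sigma_c^*$ component of $\psi$. The bound $h_0>M$ is unaffected. For $\bar d\ge0$, Eq. (3) holds with $3\Delta$ replaced by $\Delta+2\bar d$.

Equation (S1) then requires only $\bar d\ge\Delta/2+U(r_0)$. This holds if the rms momentum of that component is below 1.8 GeV. Under this condition, the upper bound in Theorem 1(a) and all of Theorem 1(b) are unchanged. The other results are stated for $d=\Delta$.

The proof of Eq. (7) uses only the eigenvalue equation, so it allows absorption. Let $H'$ contain the $\Sigma_c$ width and any absorptive potential that commutes with $\mathbf S$, and let $\psi$ be normalizable with complex eigenvalue $\zeta$. Replace $\Delta$ by

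$$\Delta_c=\Delta-\tfrac i2\left(\Gamma_{\Sigma_c^*}-\Gamma_{\Sigma_c}\right).$$

Then $\|(H-\zeta-\Delta_c)\phi\|\le\sigma_c\|\phi\|$, where $\sigma_c$ is the bound on $\sigma$ in Eq. (8) with $|\Delta_c|$ in place of $\Delta$. The time evolution is a contraction, so Duhamel's formula gives

$$\|e^{-iH\tau}\phi-e^{-i(\zeta+\Delta_c)\tau}\phi\|\le\sigma_c\,\tau\,\|\phi\|,\qquad\tau\ge0 .$$

Within this error, $\phi$ decays with the width $9.8+15-1.9\approx23$ MeV, to be compared with $26(6)$ MeV in Ref. [4]. This statement concerns the time evolution of $\phi$ and does not locate a complex pole.

## References

[1] R. Aaij *et al.* (LHCb), Phys. Rev. Lett. **122**, 222001 (2019).

[2] C. W. Xiao, J. Nieves, and E. Oset, Phys. Rev. D **88**, 056012 (2013); arXiv:1904.01296.

[3] M.-Z. Liu *et al.*, Phys. Rev. Lett. **122**, 242001 (2019), arXiv:1903.11560.

[4] M.-L. Du, V. Baru, F.-K. Guo, C. Hanhart, U.-G. Meißner, J. A. Oller, and Q. Wang, Phys. Rev. Lett. **124**, 072001 (2020).

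[5] M.-L. Du *et al.*, JHEP **08** (2021) 157, arXiv:2102.07159.

[6] D. Yıldırım, arXiv:2605.13344.

[7] N. Yalikun *et al.*, arXiv:2109.03504.

[8] F. Alasiri, E. Braaten, and R. Bruschini, arXiv:2610.06009.

[9] Y. Yamaguchi, S. Ohkoda, A. Hosaka, T. Hyodo, and S. Yasui, Phys. Rev. D **91**, 034034 (2015).

[10] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[11] S. Nussinov and M. A. Lampert, Phys. Rep. **362**, 193 (2002).

[12] I. C. Percival, Proc. Phys. Soc. A **70**, 494 (1957); Y. Hahn, T. F. O'Malley, and L. Spruch, Phys. Rev. **128**, 932 (1962).

[13] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Sec. XIII.1.

[14] N. Fukuda and R. G. Newton, Phys. Rev. **103**, 1558 (1956); B. S. DeWitt, Phys. Rev. **103**, 1565 (1956).

[15] F. Calogero, *Variable Phase Approach to Potential Scattering* (Academic Press, 1967).
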